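# Hole crystals at every magnetic length: exact ground states and devil's staircase of hard-core Hall cylinders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Impenetrable particles on a synthetic Hall cylinder form crystals whose stability requires no small parameter. In the limit of many legs we find the exact ground-state patterns at every filling and every magnetic length. We prove that every rational filling is incompressible, and that there is no Aubry point at which the crystals unpin. With a large but finite number of legs and an arbitrary ratio of hoppings, the density stays pinned to each rational value with exponential accuracy.

*Devil's staircases* appear when repelling particles must fit their preferred spacing to a lattice. For classical lattice gases with convex repulsion, the ground states are the most homogeneous configurations, and every rational density occupies an interval of chemical potential [1–3]. Rigorous quantum counterparts, such as those for the Falicov–Kimball chain [4] and the thin torus [5], are obtained near a classical limit.

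Greschner and Vekua [6] found such a staircase in flux ladders with a hard core on each rung. They described its hole crystals as duals of the vortex lattices of a Josephson ladder. Their evidence was numerical, for up to six legs, with an extrapolation to many legs for $J\ll J_\perp$. From the duality they also expected a critical anisotropy, analogous to Aubry's breaking of analyticity [7].

This letter solves the many-leg problem at all couplings, including those where each cyclotron orbit overlaps arbitrarily many others. The reason this is possible is that the exact quantum energy, as a function of the guiding centres, obeys the crossing inequality of Aubry–Mather theory [8]. Table I lists the resulting correspondence. All proofs are in the Supplemental Materials.

| Vortex lattices [6] | Hole crystals for many legs (this work) |
|---|---|
| Evenly spread vortices | Evenly spread holes, Eq. (3) |
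| $q$-fold degeneracy | Exactly $q$ ground states |
| Fractional fluxoids | Domain walls of charge $1/q$ |
| Plateaus of the vortex density | A plateau at every rational filling |
| Aubry point | No Aubry point |

TABLE I. Vortex–hole correspondence for convex wells.

*Model –* We take $N$ bosons or fermions on $L$ rungs, with $M$ legs closed into a cylinder and at most one particle per rung:

$$
H=-J\sum_{j,\zeta} b^\dagger_{j+1,\zeta}b_{j,\zeta}-J_\perp\sum_{j,\zeta}e^{i\phi j}b^\dagger_{j,\zeta+1}b_{j,\zeta}+\text{H.c.},\qquad \phi=\frac{2\pi}{M}. \tag{1}
$$

We set $J=1$. The density $\rho=N/L$ equals the Hall filling factor.

A Fourier transform along the rungs gives each particle a conserved flavor $a$ [9], which is its guiding centre. After a shift of the chemical potential $\mu$, a particle on rung $j$ has potential energy $V(j-a)$, where

$$
V(u)=2J_\perp(1-\cos\phi u),\qquad V''(u)=\kappa\cos\phi u,\qquad \kappa=4J_\perp(1-\cos\phi). \tag{2}
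$$

Double primes denote second differences. Particles cannot pass each other, so the ordered list $a_1,\dots,a_N$ is conserved, as in the infinite-$U$ Hubbard chain [10]. The problem is to find the best list.

We first replace $V$ by a *convex well* $W$ and let $a$ run over all integers. By this we mean an even function with $W(0)=0$ and $\kappa/2\le W''\le\kappa$. Two examples matter:

- The Landau well $W=\kappa u^2/2$ is the limit $M\to\infty$ at fixed $\kappa$. Its magnetic length is $\ell=(2/\kappa)^{1/4}$.
- The well $W_M$ has $W_M''=\kappa\cos\phi u$ for $|u|\le M/6$ and $W_M''=\kappa/2$ elsewhere. It will lead us back to Model (1).

We write $e_W(\rho)$ and $e_V(\rho)$ for the ground-state energies per rung in the thermodynamic limit.

*Crystalline states –* The first two results hold for every convex well and every $\kappa>0$.

**(I)** On a ring with $0<N<L$ and $N/L=p/q$ in lowest terms, there are exactly $q$ ground states. They are translates of each other, with guiding centres

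$$
a_n=\lfloor nq/p+\theta\rfloor . \tag{3}
$$

Fractional charge follows directly. For $L=qs$ and $N=ps+1>q$, each difference $a_{n+p}-a_n$ equals $q$ or $q-1$, and these differences sum to $qN-q$. One added particle therefore creates exactly $q$ domain walls.

**(II)** Every rational filling $0<p/q<1$ has a plateau. For any $\kappa_0$ and all $\kappa\le\kappa_0$, its width satisfies

$$
w=e_W'(p/q+0)-e_W'(p/q-0)\ \ge\ c\,\kappa^3,\qquad c=c(p/q,\kappa_0)>0. \tag{4}
$$

Thus $e_W$ is strictly convex, and $\rho(\mu)$ is a continuous staircase with a step at every rational value.

*Absence of an Aubry point –* A Frenkel–Kontorova chain in its sliding phase has a continuous hull function [7]. The particle positions in long-period approximants then become dense modulo the lattice spacing. This never happens here.

**(III)** For every convex well and all coprime $0<N<L$, the mean positions $\langle x_n\rangle$ in a state (3), taken modulo 1, avoid an open interval of length

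$$
\min(1/8,\ \kappa/500). \tag{5}
$$

The bound is independent of size and filling, so analyticity is broken at every coupling.

*Finite number of legs –* We now return to Model (1), with no condition on $J_\perp/J$.

**(IV)** For $M\ge48$, every $J_\perp>0$ and every $\rho$,

$$
0\le e_{W_M}(\rho)-e_V(\rho)\le\eta,\qquad \eta=2(1+\pi^2J_\perp)(1+0.8J_\perp)^{-\lfloor M/48\rfloor}. \tag{6}
$$

For $\mu$ in the middle half of the plateau (4), the density of Model (1) obeys $|\rho(\mu)-p/q|\le4\eta/w$.

Fix any $J_\perp>0$ and any $p/q$. Since $32J_\perp/M^2\le\kappa\le8J_\perp$, for all large $M$ there is an interval of $\mu$ of length at least $cM^{-6}$ on which

$$
|\rho(\mu)-p/q|\le e^{-c'M},\qquad c,c'>0. \tag{7}
$$

This includes isotropic hopping and $J_\perp\ll J$.

*Comparison with thin-cylinder quantum Hall physics –* The patterns (3) are those of the thin-torus limit [11,12]. Their appearance in synthetic dimensions was noted in Refs. [9,13].

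The closest earlier result is that of Saito and Furukawa [14]. They projected a contact interaction onto the lowest Landau level and obtained a complete staircase for $\ell<1.957$ guiding-centre spacings. Beyond that value their pair potential is not convex, and the homogeneous patterns need not survive. Results (I) and (II) show that a hard core on the lattice, treated with all Landau levels, stabilizes these patterns at every $\ell$.

Shi and Xue [5] recently classified the classical ground states and proved that the $1/3$ plateau of the $V_1$ interaction persists on sufficiently thin tori. Ordered particles in harmonic wells also describe one-dimensional jellium [15], but there the wells are fixed in advance.

*In summary,* the crystals, degeneracies, fractional charges and plateaus predicted by vortex–hole duality are exact for many legs at all couplings, while the Aubry point has no counterpart. We have not proved that the plateaus fill the $\mu$ axis up to measure zero, or that there is a neutral spectral gap. At finite $M$ the pinning (7) is exponentially accurate rather than exact, and our constants say nothing about few-leg ladders.

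---

# Supplemental Materials

## Sectors

Let $x_1<\dots<x_N$ be the positions. Put $y_n=x_n-n$, $m_n=a_n-n$ and $K=L-N$. In the sector $m$,

$$
h(m)=-\sum_n(S_n+S_n^\dagger)+\sum_nW(y_n-m_n), \tag{S1}
$$

where $S_n$ raises $y_n$ by one if the result is allowed. We use three configuration sets $\Omega$:

- the *line*, $y_1\le\dots\le y_N$;
- the *open chain*, with $0\le y_1$ and $y_N\le K$ in addition;
- the *ring*, with $y_N\le y_1+K$ in addition.

On the physical ring each particle carries an integer $u=x-a$, which changes by $\pm1$ when it hops. Unrolling gives sequences with $y_{n+N}=y_n+K$ and $m_{n+N}=m_n+K$. Sectors are the sequences $a$ modulo the relabeling $n\to n+1$. Ordering creation operators by label gives (S1) for either statistics.

Each $\Omega$ is connected by hops, and $W$ is confining. Hence each sector has a unique positive ground state $\psi$, with energy $E(m)$. On the line and the ring, $E$ is unchanged by adding 1 to all $m_n$.

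We write $P$ and $\langle\cdot\rangle$ for the measure $\psi^2$. The eigenvalue equation gives

$$
\mathcal E(f):=\langle f\psi|h-E|f\psi\rangle=\sum_{y,n}\psi(y)\psi(y+e_n)\,[f(y+e_n)-f(y)]^2. \tag{S2}
$$

In particular, $\mathcal E(y_n)=\langle S_n\rangle\le1$.

## Crossing inequality for the quantum energy

Work on the line or the ring, with arbitrary quadratically confining potentials $U_n(y_n)$. With $\bar f=f-\langle f\rangle$, define

$$
C_{fg}(t)=\langle\bar f\psi|e^{-t(h-E)}|\bar g\psi\rangle .
$$

We claim that

$$
C_{fg}(t)\ge0 \tag{S3}
$$

for nondecreasing $f,g$ of at most linear growth.

We use the FKG inequality [16]: if a probability weight on a finite distributive lattice obeys $w(Y\vee Y')\,w(Y\wedge Y')\ge w(Y)\,w(Y')$, then nondecreasing functions have nonnegative covariance. Here $\vee$ and $\wedge$ are the componentwise maximum and minimum.

Write $e^{-th}$ as the limit of products of $\Pi e^{\tau T}\Pi e^{-\tau U}$, where $T$ is the unconstrained hopping and $\Pi$ projects onto $\Omega$. Each factor in the weight of a discrete history satisfies the FKG condition:

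- The kernel of $e^{\tau T}$ is $\prod_nI_{y_n-y_n'}(2\tau)$. The Bessel function $I_k$ is log-concave in $k$, being proportional to a convolution of two Poisson laws.
- The set $\Omega$ is closed under $\vee$ and $\wedge$.
- The potential factors each depend on one variable.

Apply FKG with truncated heights and fixed end configurations. Then remove the truncation, let $\tau\to0$, and send the end times to $\pm\infty$. This proves (S3).

Two lower bounds follow. Cauchy–Schwarz gives $|\dot C_{fg}|\le\sqrt{\mathcal E(f)\mathcal E(g)}$, so by (S3),

$$
2\int_0^\infty C_{fg}\,dt\ \ge\ \frac{C_{fg}(0)^2}{\sqrt{\mathcal E(f)\mathcal E(g)}}. \tag{S4}
$$

Next let $C_{nn'}=C_{y_ny_{n'}}(0)$ with $n<n'$. Expand both heights in the indicators of $y\ge l$. By (S3) we may drop the terms with unequal levels. Since $y_n\ge l$ implies $y_{n'}\ge l$,

$$
C_{nn'}\ \ge\ \sum_lP(y_n\ge l)\,P(y_{n'}<l)\ >0. \tag{S5}
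$$

The hard core enters here as a source of strictly positive correlation.

For disjoint sets $A,B$ of labels, put

$$
D(m;A,B)=E(m+1_A)+E(m+1_B)-E(m)-E(m+1_A+1_B).
$$

Let $F_n=W(y_n-m_n)-W(y_n-m_n-1)$ and $F_A=\sum_{n\in A}F_n$. The operator $h(m)-\alpha F_A-\beta F_B$, with $0\le\alpha,\beta\le1$, interpolates between the four sectors. Second-order perturbation theory gives

$$
\partial_\alpha\partial_\beta E=-2\int_0^\infty C_{F_AF_B}\,dt.
$$

The function $F_n-\kappa y_n/2$ is nondecreasing. Hence (S3)–(S5) give

$$
D(m;A,B)\ \ge\ \frac{\kappa^2}{4}\int_0^1\!\!\int_0^1 d\alpha\,d\beta\sum_{n\in A,\,n'\in B}C_{nn'}^2\ >0 \tag{S6}
$$

for nonempty $A,B$. Telescoping over unit moves now yields the crossing inequality

$$
E(m\vee m')+E(m\wedge m')\le E(m)+E(m'), \tag{S7}
$$

which is strict unless $m\le m'$ or $m'\le m$.

## Ground states on the ring

We prove (I) by the crossing argument of Aubry and Le Daeron [8]. A minimizing $m$ exists, because $0\le y_{n+1}-y_n\le K$ makes the energy diverge when a difference $m_{n+1}-m_n$ does.

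Every translate $m_{n+i}+j$ is also a minimizer. By (S7), it must be comparable with $m$. Therefore, for each $i$, the difference $m_{n+i}-m_n$ takes at most two values, and these are consecutive. Its mean is $vi$, where $v=K/N$. It follows that

$$
|m_{n+i}-m_n-vi|<1\quad\text{for all }n,i.
$$

With $\theta=\max_n(m_n-vn)$, this says that $m_n=\lfloor vn+\theta\rfloor$, which is Eq. (3).

Distinct sequences (3) correspond to $\theta\in\mathbb Z/p$. Relabeling shifts $\theta$ by $q/p$, so there are $q$ sectors. A lattice translation shifts $\theta$ by 1 and permutes them transitively, since $p$ and $q$ are coprime. Each contains one ground state. This proves (I).

## Gap in the hull function

Let $N$ and $K$ be coprime. Denote by $X(j)$ the value of $\langle y_0\rangle$ in the sector $m_n=\lfloor(Kn+j)/N\rfloor$. Then $X(j+N)=X(j)+1$, and $X$ is nondecreasing by (S3).

In sector $j$ we have $\langle y_n\rangle=X(j+Kn)$. All mean positions modulo 1 therefore avoid the interval $(X(-1),X(0))$.

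The sectors $j=-1$ and $j=0$ have equal energy and differ only in $m_0$. Interpolate between them with $-\alpha F_0$, and set $G(\alpha)=\langle F_0\rangle$. Then $G$ is nondecreasing and $\int_0^1G\,d\alpha=0$.

Because the wells are centred at integers, $|F_0|\ge\kappa/4$ in every configuration. If $G(1)-G(0)<\kappa/8$, then $|G|<\kappa/8$ throughout, and so $\operatorname{Var}F_0\ge3\kappa^2/64$. Using $\mathcal E(F_0)\le\kappa^2$ in (S4) then gives $G'\ge9\kappa^2/4096$. In either case,

$$
G(1)-G(0)\ge\min(\kappa/8,\ \kappa^2/500).
$$

Finally, $\kappa y_0-F_0$ is nondecreasing, so $\kappa[X(0)-X(-1)]\ge G(1)-G(0)$. This proves (III).

## Plateaus at rational fillings

*Energy as a function of the slope.* On the line, define

$$
f_N(v)=\int_0^1E(\lfloor vn+\theta\rfloor)\,d\theta .
$$

This is the Lovász extension of $E$ along a linear profile. Such averages are familiar from discrete convex analysis and the theory of balanced sequences [17,18].

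The limit $e_W$ exists, is convex and is independent of boundary conditions, by the usual subadditivity argument for bounded bond terms. For rational $v=1/\rho-1>0$, with $vN$ an integer, we claim that

$$
e_W(\rho)=\rho\,\varepsilon(v),\qquad \varepsilon(v)=\lim_{N\to\infty}f_N(v)/N. \tag{S8}
$$

For the lower bound, (I) shows that every $\lfloor vn+\theta\rfloor$ is optimal on the ring. Dropping the constraint $y_N\le y_1+K$ can only lower its energy. So the ring energy is at least $f_N(v)$.

For the upper bound, the trial state $y=m$ gives $E(m)\le0$ on the line. Hence $\sum_n\langle W\rangle\le2N$ and $\langle(y_n-m_n)^2\rangle\le8N/\kappa$. Restrict $y_1$ and $y_N$ to lie within $N^{3/4}$ of their wells. This retains weight $1-o(1)$, and by (S2) it costs energy $O(1)$. The restricted state fits into $L+O(N^{3/4})$ rungs, which proves (S8).

*Kinks of $f_N$.* For generic $v$, the wells jump one at a time as $\theta$ runs through a period. If $\Delta_n$ is the energy change at the jump of well $n$, then $f_N'(v)=\sum_nn\Delta_n$. Thus $f_N$ is piecewise linear.

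At a reduced fraction $v=k/p$, the wells in each residue class $n_1<\dots<n_s$ modulo $p$ jump together. Just above $v$ they jump in decreasing order of label, and just below $v$ in increasing order. Let $m$ be the sequence just before the class jumps. Summation by parts gives

$$
f_N'(v+0)-f_N'(v-0)=p\sum_{\text{classes}}\ \sum_{i=2}^{s}\Phi(\{n_i,\dots,n_s\}), \tag{S9}
$$

where $\Phi(A)=D(m;A,A^c)$ and the complement is taken within the class. All terms are nonnegative, so $f_N$ is convex.

By (S7), $\Phi$ is submodular. It is also invariant under complementation and vanishes on the whole class. For the symmetric difference of two sets, this implies

$$
\Phi(A\triangle B)\le\Phi(A\cup B)+\Phi(A\cap B)\le\Phi(A)+\Phi(B).
$$

The symmetric difference of all the tails in (S9) is $\{n_2,n_4,\dots\}$.

Take $k=q-p$ and $N=sp$, and keep only the class of multiples of $p$. Then

$$
f_N'(v+0)-f_N'(v-0)\ge D(m;A,B),\qquad m_n=\lceil vn\rceil-1, \tag{S10}
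$$

where $A$ and $B$ are the odd and even multiples of $p$. It remains to bound the covariances in (S6), uniformly in $\alpha$ and $\beta$. Below, constants depend only on $p/q$ and $\kappa_0$, and $N$ is large.

*Availability of holes.* Let $U_n$ be the interpolated potentials, shifted to have minimum zero. They satisfy $\kappa/2\le U_n''\le\kappa$. A minimizer $y_n^*$ equals $m_n$, or possibly $m_n+1$ when $p$ divides $n$. Hence $y^*$ is nondecreasing, $y_n^*\in[vn-1,vn]$, and $y^*_{n+2p}>y^*_n$.

At least $N/2p-2$ particles can therefore move up by one step independently. Each such step costs potential energy at most $\kappa$. An optimal two-level superposition gains at least $1/(1+\kappa)$ for each of these particles, so $E\le-cN$. Consequently,

$$
\sum_n\langle U_n\rangle\le2N,\qquad \sum_n\langle S_n\rangle\ge cN/2. \tag{S11}
$$

Moreover, $\langle S_n\rangle^2\le P(y_{n+1}>y_n)$ and $U_n(y)\ge\frac{\kappa}{4}(|y-y_n^*|-1)_+^2$.

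For $2\le i\le s-2$, consider the window of particles $ip,\dots,(i+1)p$. Call its two outer neighbours the *guards*, and let $\gamma_i\ge0$ be their height difference. The bounds above give, for some $c_2>0$,

$$
\sum_iP(\gamma_i\ge1)\ge4c_2N,\qquad \sum_i\langle\gamma_i\rangle\le3\langle y_N-y_1\rangle\le4vN.
$$

Choose

$$
\Gamma=4v/c_2,\qquad \Lambda=\sqrt{8/(c_2\kappa)},\qquad \tau=c_2/4.
$$

Now use the stationary imaginary-time process. It assigns to a history the weight $\psi(Y(0))\,\psi(Y(\tau))\,e^{-\int(U-E)dt}$, with unit amplitude per allowed hop. Particle $n$ hops at mean rate $2\langle S_n\rangle\le2$.

Let $\mathcal G_{il}$ be the event that:

- neither guard of window $i$ moves during $[0,\tau]$;
- the left guard has height $l-1$, within $\Lambda+1$ of its $y^*$;
- $1\le\gamma_i\le\Gamma$.

There are three ways to fail when $\gamma_i\ge1$: a guard moves, the left guard is too far from its minimum, or $\gamma_i>\Gamma$. By Markov's inequality, each has total probability at most $c_2N$ when summed over $i$. Hence $\pi_i=\sum_lP(\mathcal G_{il})$ satisfies

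$$
\sum_i\pi_i\ge c_2N. \tag{S12}
$$

*Lower bound on the covariance.* Condition on $\mathcal G_{il}$, on the histories of all particles outside the window, and on the window's configurations at times $0$ and $\tau$. The window then performs a bridge on a connected set of at most $(\Gamma+1)^{p+1}$ configurations.

Its potential varies by at most a constant on this set, because the slopes are $O(\kappa\Lambda+\kappa)=O(1)$. Comparing with the bridge at zero potential shows that every configuration has probability at least $c_3>0$ at time $\tau/2$.

Two such configurations have all heights equal to $l$, and all heights equal to $l-1$. By stationarity,

$$
P(y_{ip}\ge l)\ge c_3P(\mathcal G_{il}),\qquad P(y_{(i+1)p}<l)\ge c_3P(\mathcal G_{il}).
$$

At most $2\Lambda+3$ values of $l$ contribute. So (S5) and Cauchy–Schwarz give

$$
C_{ip,(i+1)p}\ge c\,\kappa^{1/2}\pi_i^2 .
$$

Inserting this into (S6), and using (S12) with Jensen's inequality, yields $D(m;A,B)\ge c\kappa^3N$.

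By (S10) and the convexity of $f_N$,

$$
f_N(v+\delta)+f_N(v-\delta)-2f_N(v)\ge c\kappa^3N\delta .
$$

Let $N\to\infty$ at fixed rational $\delta$, and then $\delta\to0$. The derivative of $\varepsilon$ jumps by at least $c\kappa^3$. Since $\mu=\varepsilon-\varepsilon'/\rho$, this proves (II).

## Cylinder with finitely many legs

Use the open chain and put $W=W_M$. For $|u|\le M/2$ we have $V''\le W''$, so $V\le W$ there. Periodicity of $V$ and monotonicity of $W$ in $|u|$ extend this to all $u$. This gives the first inequality in (6).

For the second, let $\psi$ be a ground state of Model (1) in an optimal sector $m$, with energy $E$. We first show, by an Agmon-type argument, that a particle rarely reaches the nonconvex part of $V$.

Shifting its flavor by $\sigma$ cannot lower the ground-state energy. With $u=y_n-m_n$, this gives the operator inequality

$$
h(m)-E\ \ge\ V(u)-V(u-\sigma)=4J_\perp\sin\tfrac{\phi\sigma}{2}\,\sin\!\big(\phi u-\tfrac{\phi\sigma}{2}\big).
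$$

Take $\sigma$ to be an integer nearest to $M/6$. For $M\ge48$ and $M/8\le u\le13M/24$ modulo $M$, the right side is at least

$$
4J_\perp\sin\tfrac{15\pi}{96}\,\sin\tfrac{7\pi}{96}>0.4J_\perp .
$$

Let $Q_j$ be the probability that $u$ lies in the arc $[M/8+j,\ 13M/24-j]$ modulo $M$. Apply (S2) to the indicator of this arc. Bounding $2\psi(y)\psi(y')\le\psi(y)^2+\psi(y')^2$ at its ends gives

$$
0.4J_\perp Q_j\le\tfrac12(Q_{j-1}-Q_{j+1}),\qquad 0\le j\le M/24.
$$

Since $Q_j\ge Q_{j+1}$, it follows that $Q_{j+1}\le Q_{j-1}/(1+0.8J_\perp)$. Iterate from $Q_{-1}\le1$, and treat the mirror arc with $-\sigma$. The result is

$$
P\big(\operatorname{dist}(u,M\mathbb Z)\ge M/6\big)\le P_0:=2(1+0.8J_\perp)^{-\lfloor M/48\rfloor}. \tag{S13}
$$

Now write $y_n-m_n=u_n+Mz_n$ with $-M/2<u_n\le M/2$. Split $\psi=\sum_z\psi_z$ according to the integer vector $z$. Use each $\psi_z$ as a trial state for the convex model in the sector $m+Mz$.

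Two terms raise the total energy:

- Cutting the hops that change $z_n$ costs at most $P_0$ per particle.
- Replacing $V$ by $W$ costs at most $\pi^2J_\perp P_0$ per particle, since the two agree for $|u|\le M/6$ and $W\le\kappa M^2/8\le\pi^2J_\perp$ for $|u|\le M/2$.

The convex ground-state energy is therefore at most $E+N(1+\pi^2J_\perp)P_0$. This proves (6).

Finally, let $\mu$ lie in the middle half of the plateau at $p/q$, and let $\rho$ minimize $e_V(\rho)-\mu\rho$. Convexity of $e_W$ and Eq. (6) give

$$
\tfrac w4\,|\rho-p/q|\le[e_W(\rho)-\mu\rho]-[e_W(p/q)-\mu p/q]\le\eta .
$$

This completes the proof of (IV).
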